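\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}{\operatorname{av}}

\title{Sharp contraction estimates for the Brownian transport map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brownian transport map of Mikulincer and Shenfeld sends the Wiener measure to a prescribed measure on $\R^d$. We find the sharp form of their almost-sure contraction theorem and of their contraction theorem in expectation.

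For $\kappa$-log-concave targets of diameter at most $S$ we compute the best Lipschitz constant, for every $\kappa$, $S$ and $d$. The same formula covers targets with a convex two-point profile, such as Gaussian mixtures and double wells.

For isotropic log-concave targets we show that the mean empirical distribution of the singular values of the derivative has a dimension-free Gaussian tail, and we find the optimal exponent. As a consequence, the largest possible $L^2$ norm of the operator norm of the derivative is $2\sqrt{\log d}+O(1)$.
\end{abstract}
\maketitle

\section{Introduction}
A Lipschitz image of a Gaussian measure inherits the Gaussian functional inequalities. The basic example is Caffarelli's theorem \cite{Ca} on the Brenier map onto a uniformly log-concave measure. Mikulincer and Shenfeld \cite{MS} proposed to use the Wiener measure as the source. Given a probability measure $p$ on $\R^d$, they solve F\"ollmer's equation
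\begin{equation}\label{eq:follmer}
dX_r=\nabla\log P_{1-r}\Big(\frac{dp}{d\gamma_d}\Big)(X_r)\,dr+d\omega_r,\qquad X_0=0,\quad r\in[0,1].
\end{equation}
Here $\omega$ is a Brownian path, $(P_r)$ is the heat semigroup and $\gamma_d$ is the standard Gaussian measure. The endpoint $X_1$ has law $p$, and $\omega\mapsto X_1$ is the \emph{Brownian transport map}. Its Malliavin derivative $\D X_1$ is a random operator from the Cameron--Martin space to $\R^d$. The map is an \emph{almost-sure contraction with constant $L$} if $|\D X_1|_{\op}\le L$ almost surely. Equivalently, it has a version which is $L$-Lipschitz along Cameron--Martin directions \cite[Lemma 2.3]{MS}.

Two kinds of bounds on $\D X_1$ are proved in \cite{MS}: almost-sure bounds in terms of curvature and diameter, and moment bounds for isotropic log-concave measures. We determine the optimal bound of each kind. Throughout, $C$ denotes a universal constant whose value may change from line to line.

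\subsection{Almost-sure contraction}
Suppose that $p=e^{-V}$ is $\kappa$-log-concave, that is, $\nabla^2V\succeq\kappa\Id$, on a convex set of diameter $S$. By \cite[Theorem 1.1]{MS},
\begin{equation}\label{eq:old}
|\D X_1|_{\op}^2\le\frac1\kappa\quad\text{if }\kappa S^2\ge4,\qquad
|\D X_1|_{\op}^2\le\frac{e^{2-\kappa S^2/2}+1}{8}S^2\quad\text{if }\kappa S^2<4.
\end{equation}

We work under a more general hypothesis. Let $S\in(0,\infty]$ and $I:=(-S/2,S/2)$. A \emph{profile} is a convex $C^1$ function $w:[0,S/2)\to\R$ with $w(0)\le0$ such that $e^{-W}$ is integrable on $I$, where $W(x):=\int_0^{|x|}w$. We call $p$ \emph{$w$-log-concave} if it has a density $e^{-V}$ on an open convex set $K$ of diameter at most $S$, with $V$ locally Lipschitz, and if for every $z\in K$ and every unit vector $e$,
\begin{equation}\label{eq:profile}
r\longmapsto V(z+re)+V(z-re)-2W(r)\quad\text{is nondecreasing on }\{r\ge0:z\pm re\in K\}.
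\end{equation}
For differentiable $V$ this says that $\langle\nabla V(y)-\nabla V(x),y-x\rangle\ge2|y-x|\,w(|y-x|/2)$. The choice $w(r)=\kappa r$ gives $\kappa$-log-concavity.

\begin{theorem}[Almost-sure contraction]\label{thm:as}
Let $w$ be a profile and let $p$ be a $w$-log-concave measure on $\R^d$. The Brownian transport map onto $p$ is an almost-sure contraction with constant $L$, where
\[
L^2:=\frac1{2\pi^2}\int_{I^4}\frac{e^{-W(x_1)-W(x_2)-W(x_3)-W(x_4)}}{|x|^2}\,dx .
\]
For every $w$ and every $d$, no smaller constant is valid for all such $p$. When $d=1$ the constant is attained by the density proportional to $e^{-W}$ on $I$.
\end{theorem}

For $w(r)=\kappa r$, polar coordinates give
\[
L^2=\EE\left[\frac{1-\exp\big(-\kappa S^2/(8|\zeta|_\infty^2)\big)}{\kappa}\right],\qquad\zeta\text{ uniform on the unit sphere of }\R^4,
\]
with the limiting value at $\kappa=0$. Here is how this compares with \eqref{eq:old}, followed by some other profiles.

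\begin{itemize}
\item $\kappa=0$. The optimal constant is $L\approx0.466\,S$, while \eqref{eq:old} gives about $1.024\,S$.
\item $\kappa>0$. We have $L^2\le(1-e^{-\kappa S^2/2})/\kappa$. So the bound $1/\kappa$ is optimal only when $S=\infty$.
\item $\kappa<0$. As $\kappa S^2\to-\infty$ we have $L^2\sim\frac{128}{\pi^2}S^2(\kappa S^2)^{-4}e^{|\kappa|S^2/2}$. The exponential rate in \eqref{eq:old} is therefore correct, and the bound is too large by a factor of order $(\kappa S^2)^4$.
\item Gaussian mixtures. If the support of $\nu$ has diameter $R$, then $\gamma_d\star\nu$ has profile $w(r)=r-\frac R2\tanh\frac{Rr}2$, and $L^2=2(e^{R^2/2}-1)/R^2$. This recovers \cite[Theorem 1.3]{MS} and shows that it is sharp; see Remark \ref{rem:mix}.
\item Further targets. The profile $w(r)=r^3+\kappa r$ covers $V=\frac14|x|^4+\frac\kappa2|x|^2$ plus any convex function, for all $\kappa\in\R$ and with $S=\infty$. The profile $w(r)=\kappa r-b$ covers $b$-Lipschitz perturbations of a $\kappa$-convex potential.
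\end{itemize}

Two-point conditions like \eqref{eq:profile} come from Andrews and Clutterbuck \cite{AC}. Chaintron, Conforti and Eichinger \cite{CCE} used them to obtain Hessian bounds along heat flows, and log-Lipschitz perturbations are treated in \cite{FMS,BP}. Our covariance comparison, Lemma \ref{lem:cov}, is a static relative of those bounds.

For the Brenier map and $w(r)=\kappa r$, Gw\'o\'zd\'z \cite{Gw} recently found the sharp constant $(2\pi)^{-1/2}\int_Ie^{-W}$, with the same extremal measures. At $\kappa=0$ it is about $0.399\,S$. So Theorem \ref{thm:as} does not improve the functional inequalities known for that class. It shows that the gap between the two maps is a property of the maps and not of the proofs.

\subsection{Log-concave measures}
For an isotropic log-concave target no almost-sure bound holds in general. For compactly supported $p$ and integers $m\ge1$, it is shown in \cite[Theorem 1.4]{MS} that
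\[
\big(\EE|\D X_1|_{\op}^{2m}\big)^{1/2m}\le Cm(\log d)^6 .
\]
It is also observed there that a dimension-free bound would imply the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS}. The conjecture has since been proved \cite{BKL,SZ}. The operator norm turns out not to be dimension-free, but there is a dimension-free bound on the spectrum as a whole.

\begin{theorem}[Contraction in expectation]\label{thm:lc}
There is a universal constant $C_0$ with the following properties.
\begin{enumerate}[(i)]
\item Let $p$ be an isotropic log-concave measure on $\R^d$, and let $s_1\ge\dots\ge s_d$ be the singular values of $\D X_1$. Then
\begin{equation}\label{eq:main}
\EE\left[\frac1d\sum_{k=1}^d\exp\Big(\frac{(s_k-C_0)_+^2}{4}\Big)\right]\le2 .
\end{equation}
In particular, $\big(\EE|\D X_1|_{\op}^{2m}\big)^{1/2m}\le2\sqrt{m+\log(2d)}+C_0$ for all integers $m\ge1$.
\item If $p$ is the product of $d$ centered standard exponential measures, then
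\[
\big(\EE|\D X_1|_{\op}^{2m}\big)^{1/2m}\ge\max\big\{2\sqrt{\log d}-C_0,\ \sqrt m/C_0\big\}\qquad\text{for all integers }m\ge1 .
\]
\end{enumerate}
\end{theorem}

Thus the number $4$ in \eqref{eq:main} cannot be decreased. Moreover, with the supremum taken over all isotropic log-concave measures on $\R^d$,
\[
\sup_p\big(\EE|\D X_1|_{\op}^2\big)^{1/2}=2\sqrt{\log d}+O(1).
\]
We do not determine the $O(1)$ term.

The proof rests on an estimate for the eigenvalues $\lambda_k(t)$ of the covariance process of Eldan's stochastic localization \cite{El}. For $\lambda>1$ and $0<t\le\frac12$ we show that
\begin{equation}\label{eq:count}
\EE\,\#\{k:\lambda_k(t)\ge\lambda\}\le d\exp\Big(-\frac{(1-\lambda^{-1/2})^2}{2t}+\frac C{\sqrt t}\Big).
\end{equation}
Bounds of the form $Cd\exp(-t^{-\alpha})$, for a fixed threshold and a small $\alpha>0$, are due to Guan \cite{Gu} and to Klartag and Lehec \cite{KL}. The latter used them to bound the Hilbert--Schmidt norm of the derivative of the localization flow, and Lemma \ref{lem:upper} adapts their argument.

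The order $\sqrt{\log d}$, with an unspecified constant, can also be obtained by inserting Letwin's third-moment bound \cite{Le} into the standard estimates for $\lambda_1(t)$. That route does not reach the sharp exponent. It\^o's formula brings in the squared norm of one slice of the third-moment tensor, for which \cite{Le} gives the bound $8$, whereas the value for the exponential measure is $4$. Our main new step is an integration by parts against the law of the tilt. Since the tensor is fully symmetric, this replaces the slice by another contraction of the tensor with itself. For that contraction, the moment-map method of Chen and Klartag \cite{CK} and Letwin \cite{Le} gives exactly $4$. The KLS theorem is used only for error terms.

\subsection*{Organization of the paper}
Section \ref{sec:prel} expresses $\D X_1$ through the covariance process. Section \ref{sec:as} proves Theorem \ref{thm:as}. Section \ref{sec:lc} proves \eqref{eq:count} and part (i) of Theorem \ref{thm:lc}, and Section \ref{sec:exp} proves part (ii).

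\section{Preliminaries}\label{sec:prel}
For vectors, matrices and tensors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean (Hilbert--Schmidt) norm and inner product. We refer to \cite{Nu} for the Malliavin calculus.

\subsection*{The F\"ollmer process and stochastic localization}
Let $p$ be a probability density with $\int e^{c|x|}dp<\infty$ for some $c>0$. Set
\[
\Lambda(t,\theta):=\log\int e^{\langle\theta,x\rangle-t|x|^2/2}dp(x),\qquad
dp_{t,\theta}(x):=e^{\langle\theta,x\rangle-t|x|^2/2-\Lambda(t,\theta)}dp(x).
\]
The symbols $\nabla$ and $\partial_k$ act on $\theta$. The tensors $\nabla^j\Lambda$ are the cumulants of $p_{t,\theta}$. In particular $a:=\nabla\Lambda$ is its mean and $A:=\nabla^2\Lambda$ is its covariance.

We assume that $A(t,\theta)\preceq v(t)\Id$ for a continuous function $v$ on $(0,\infty)$. For log-concave $p$ this holds with $v(t)=1/t$, by the Brascamp--Lieb inequality. Note also that $a$ and $A$ are continuous near $(0,0)$. Hence
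\begin{equation}\label{eq:theta}
\theta_t=B_t+\int_0^ta(s,\theta_s)\,ds,\qquad t\ge0,
\end{equation}
has a unique solution for each continuous path $B$ starting at $0$, and $\theta_T$ is a $C^1$ function of $B|_{[0,T]}$.

Equation \eqref{eq:theta} is \eqref{eq:follmer} in the variables
\[
t=\frac r{1-r},\qquad\theta_t=\frac{X_r}{1-r},\qquad B_t=\int_0^r\frac{d\omega_\rho}{1-\rho}.
\]
The process $B$ is a Brownian motion on $[0,\infty)$, and $\omega\mapsto B$ is an isometry between the Cameron--Martin spaces. We may therefore take all Malliavin derivatives with respect to $B$. Its filtration is denoted by $(\mathcal F_t)$.

We use the following standard facts; see \cite{El,KL} and \cite[Section 4]{MS}. The process $(\theta_t)$ has the law of $(tX+B_t)$, where $X\sim p$ is independent of $B$. We have $\theta_T/T\to X_1$ in $L^2$, and the law of $X_1$ given $\mathcal F_t$ is $p_{t,\theta_t}$. Finally, $A_t:=A(t,\theta_t)$ satisfies
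\begin{equation}\label{eq:dA}
dA_t=\sum_k\partial_kA(t,\theta_t)\,dB_t^k-A_t^2\,dt .
\end{equation}
It is clear from \eqref{eq:theta} that translating $p$ only translates $X_1$, and that the map onto a product measure is the product of the maps.

\subsection*{The Malliavin derivative}
Differentiating \eqref{eq:theta} gives $D_s\theta_T=J_{s,T}$ for $s\le T$, where $\partial_TJ_{s,T}=A_TJ_{s,T}$ and $J_{s,s}=\Id$. Let $\lambda_1(t)\ge\dots\ge\lambda_d(t)$ be the eigenvalues of $A_t$, and put
\[
G_T:=\D\theta_T(\D\theta_T)^*=\int_0^TJ_{s,T}J_{s,T}^*\,ds,\qquad
g_k(T):=\int_0^Te^{2\int_s^T\lambda_k(t)dt}\,ds .
\]

\begin{lemma}\label{lem:upper}
Suppose that $\sup_{T\ge1}\EE[g_1(T)/T^2]<\infty$. Then $X_1\in\mathbb D^{1,2}$, and for every convex nondecreasing $\psi:[0,\infty)\to[0,\infty)$ the singular values of $\D X_1$ satisfy
\[
\EE\sum_k\psi(s_k^2)\le\liminf_{T\to\infty}\EE\sum_k\psi\big(g_k(T)/T^2\big).
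\]
\end{lemma}
\begin{proof}
Apply Gr\"onwall's inequality in the $k$th exterior power. It bounds the product of the $k$ largest singular values of $J_{s,T}$ by $\exp\int_s^T(\lambda_1+\dots+\lambda_k)$. Weak log-majorization implies weak majorization, so the $k$ largest eigenvalues of $J_{s,T}J_{s,T}^*$ have sum at most $\sum_{i\le k}e^{2\int_s^T\lambda_i}$. The sum of the $k$ largest eigenvalues is subadditive, so for $G_T$ it is at most $\sum_{i\le k}g_i(T)$. It follows that $\Tr\psi(G_T/T^2)\le\sum_k\psi(g_k(T)/T^2)$.

By the hypothesis and \cite[Theorem 5.7.2]{Bo}, the family $(\theta_T/T)_{T\ge1}$ is bounded in $\mathbb D^{1,2}$. By \cite[Lemma 1.2.3]{Nu}, $X_1\in\mathbb D^{1,2}$ and $\D\theta_T/T\to\D X_1$ weakly in $L^2$. The function $M\mapsto\Tr\psi(MM^*)$ is nonnegative, convex and continuous. Its expectation is therefore weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{lem:lower}
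If $d=1$ and $X_1\in\mathbb D^{1,2}$, then $\EE\big[|\D X_1|^2\,\big|\,\mathcal F_T\big]\ge A_T^2G_T+A_T$ for every $T>0$.
\end{lemma}
\begin{proof}
For $s\le T$ we have $\EE[D_sX_1|\mathcal F_T]=D_s\,a(T,\theta_T)=A_TJ_{s,T}$. By Jensen's inequality, the times $s\le T$ contribute at least $A_T^2G_T$. By the Clark--Ocone formula, the times $s>T$ contribute at least $\Var(X_1|\mathcal F_T)=A_T$.
\end{proof}

\section{The optimal almost-sure contraction constant}\label{sec:as}
We bound every $A(t,\theta)$ by the variance of a one-dimensional model. For the model itself, all of these bounds are equalities along the path $\theta\equiv0$. This is why the resulting constant is exact.

\subsection{Covariance estimates}
\begin{lemma}\label{lem:cov}
Let $p$ be $w$-log-concave, and let $q$ be the probability measure on $I$ with density proportional to $e^{-W}$. Then $\Cov(p)\preceq\Var(q)\Id$.
\end{lemma}
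\begin{proof}
By exhaustion and Fatou's lemma, we may condition $p$ on a compact convex body $K'\subset K$, of diameter $2b<S$. Let $\sigma^2\le\Var(q)$ be the variance of $q$ conditioned on $[-b,b]$. We show that $\Cov(p)\preceq\sigma^2\Id$.

\emph{Step 1: Reduction to one dimension.} Suppose that an affine function $\phi$ with $|\nabla\phi|=1$ has mean zero and variance larger than $\sigma^2$. Let $M:=\max_{K'}|\phi|$. Both functions $(\phi^2-\sigma^2\pm M\phi)e^{-V}1_{K'}$ have positive integral. They become lower semicontinuous once their positive values on $\partial K'$ are replaced by $0$.

The localization lemma of Lov\'asz and Simonovits \cite[Lemma 2.1]{KLS} then gives a segment and an affine function $l\ge0$ on it such that both functions have positive integral along the segment with weight $l^{d-1}$. Under the probability measure proportional to $l^{d-1}e^{-V}1_{K'}$ on the segment we get
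\[
\EE\phi^2-\sigma^2>M|\EE\phi|\ge(\EE\phi)^2 .
\]
So this measure has variance larger than $\sigma^2$. It satisfies \eqref{eq:profile}, because adding a convex function to $V$ preserves that condition. So does mollification. It therefore suffices to treat $d=1$, with $V$ smooth on a compact interval of length at most $2b$.

\emph{Step 2: A test function.} For $0<r\le b$ let
\[
\Phi(r):=\frac{e^{W(r)}}r\int_0^r\Big(1-\frac{\rho^2}{\sigma^2}\Big)e^{-W(\rho)}d\rho .
\]
Then $\Phi(0+)=1$, $\Phi>0$ on $(0,b)$, $\Phi(b)=0$, and
\begin{equation}\label{eq:Phi}
\frac{1-\Phi}r+w\Phi-\Phi'=\frac r{\sigma^2}.
\end{equation}
We claim that $\Phi'\le0$. By \eqref{eq:Phi}, the function $P:=r^2e^{-W}\Phi'$ satisfies $P(0+)=0$ and
\[
P'=r^2e^{-W}\Big[\Big(w'+\frac wr\Big)\Phi-\frac2{\sigma^2}\Big].
\]
The function $w'+w/r$ is nondecreasing, since $w$ is convex and $w(0)\le0$. If $P$ were positive somewhere, there would be a point where both $P>0$ and $P'>0$. To the right of that point the bracket is nondecreasing for as long as $P>0$. So $P$ would remain positive up to $b$, which contradicts $\Phi(b)=0$. This proves the claim, and in particular $0\le\Phi\le1$.

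\emph{Step 3: Pairing the two sides of the mean.} Translate $p$ to have mean zero. The function $z\mapsto\int_z^\infty\zeta\,dp(\zeta)$ vanishes at both ends of the support and has its maximum $s_0$ at $z=0$. For $s\in(0,s_0)$, let $x(s)<0<y(s)$ be the two points where it equals $s$. Then $y'=-1/(yp(y))$ and $x'=1/(|x|p(x))$. Put
\[
r:=\frac{y-x}2,\qquad\mu:=\frac1y+\frac1{|x|},\qquad E:=yp(y)+|x|p(x).
\]
A change of variables gives $\int_0^{s_0}\mu\,ds=1$ and $\int_0^{s_0}2r\,ds=\Var(p)$. The inequality between the arithmetic and harmonic means gives $\mu\ge2/r$ and $-Er'\ge2$. By \eqref{eq:profile},
\[
E'=V'(y)-V'(x)-\mu\ge2w(r)-\mu .
\]
Combining these with Step 2,
\[
\mu+\frac d{ds}\big(E\,\Phi(r)\big)\ge\mu\big(1-\Phi(r)\big)+2w(r)\Phi(r)-2\Phi'(r)\ge\frac{2r}{\sigma^2}.
\]
The function $E\,\Phi(r)$ is nonnegative and tends to $0$ as $s\uparrow s_0$. Integrating over $(0,s_0)$ yields $1\ge\Var(p)/\sigma^2$.
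\end{proof}

\subsection{Proof of Theorem \ref{thm:as}}
Let $Z(t):=\int_Ie^{-W(x)-tx^2/2}dx$, and let $v:=-2Z'/Z$ be the variance of the corresponding density. The function $v$ is nonincreasing, and $v(0)<\infty$. Indeed, if $S=\infty$ then $w$ is positive somewhere, so it grows at least linearly. Laplace's method and Fubini's theorem give
\begin{equation}\label{eq:Z}
\lim_{T\to\infty}TZ(T)^2=2\pi,\qquad\lim_{T\to\infty}Tv(T)=1,\qquad\frac1{4\pi^2}\int_0^\infty Z(t)^4dt=L^2 .
\end{equation}

\emph{The upper bound.} For $t>0$ the measure $p_{t,\theta}$ has profile $w(r)+tr$. So Lemma \ref{lem:cov} gives $A(t,\theta)\preceq v(t)\Id$. In particular $\Lambda(t,\theta)\le\langle a(t,0),\theta\rangle+v(0)|\theta|^2/2$. The measure $p$ has a finite second moment by the same lemma, so letting $t\downarrow0$ shows that $p$ has exponential moments. Thus Section \ref{sec:prel} applies. By \eqref{eq:Z},
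\[
\frac{g_k(T)}{T^2}\le\frac1{T^2}\int_0^Te^{2\int_s^Tv}\,ds=\frac1{T^2Z(T)^4}\int_0^TZ(s)^4ds\longrightarrow L^2 .
\]
Lemma \ref{lem:upper} with $\psi(y)=(y-L^2)_+$ gives $|\D X_1|_{\op}\le L$ almost surely.

\emph{Sharpness for $d=1$.} The model $q$ is $w$-log-concave. To see this we check that $W'(y)-W'(x)\ge2w(\frac{y-x}2)$ for nonzero $x<y$. If $x<0<y$, this is the convexity of $w$. If $0<x<y$, then
\[
w(y)-w(x)\ge w(y-x)-w(0)\ge w(y-x)+w(0)\ge2w\big(\tfrac{y-x}2\big).
\]
The remaining case is symmetric.

Take $p=q$. By symmetry, the path $B\equiv0$ gives $\theta\equiv0$ and $A_t=v(t)$. The quantity $A_T^2G_T$ is continuous in $B|_{[0,T]}$, and every uniform neighborhood of the zero path has positive probability. So Lemma \ref{lem:lower} and \eqref{eq:Z} give
\[
\operatorname{ess\,sup}|\D X_1|^2\ge\frac{v(T)^2}{Z(T)^4}\int_0^TZ(s)^4ds\longrightarrow L^2 .
\]

\emph{Sharpness for $d\ge2$.} Fix $0<b<b'<S/2$ and let $M:=\max_{[0,b']}w'$. Let $K$ be the product of $(-b,b)$ with a ball in $\R^{d-1}$, small enough that $K$ has diameter at most $2b'$. On $K$ take $V(x_1,x')=W(x_1)+M|x'|^2/2$ plus a normalizing constant.

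Let $e$ be a unit vector whose first coordinate has modulus $c$. For almost every $r$, the derivative of $V(z+re)+V(z-re)$ is at least $2cw(cr)+2Mr(1-c^2)$. This is at least $2w(r)$, because $w(\rho)\le M\rho$ on $[0,b']$ and hence
\[
w(r)-cw(cr)=\int_c^1\big(w(sr)+srw'(sr)\big)ds\le Mr(1-c^2).
\]
So this product measure is $w$-log-concave. Its contraction constant is at least that of its first factor. By the case $d=1$, the latter is given by the formula for $L$ with $(-b,b)$ in place of $I$. Let $b\uparrow S/2$. \qed

\begin{remark}\label{rem:mix}
Let $p=\gamma_d\star\nu$ and $b:=R/2$. On a line parametrized by arclength $s$, the derivative of $V$ equals $s-\mu(s)$ plus a constant. Here $\mu(s)$ is the mean of the exponential tilt, with parameter $s$, of a measure on $[-b,b]$. Since $\mu'$ is the variance of the tilt, $\mu'\le b^2-\mu^2$. Hence $\mu(s+r)-\mu(s-r)\le2b\tanh(br)$, which is \eqref{eq:profile} for $w(r)=r-b\tanh(br)$.

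For this profile $Z(t)^4=4\pi^2(1+t)^{-2}e^{2b^2/(1+t)}$, so $L^2=2(e^{R^2/2}-1)/R^2$. The model $q$ is itself a mixture. Thus $\nu=\frac12(\delta_{be_1}+\delta_{-be_1})$ attains $L$ in every dimension.
\end{remark}

\section{The spectrum of the derivative for log-concave measures}\label{sec:lc}
In this section $p$ is isotropic and log-concave, so $A_0=\Id$ and $A(t,\theta)\preceq\Id/t$. For the exponential measure, $A(0,\theta)^{-1/2}=1-\theta$. The main estimate says that, in general, the eigenvalues of $A_t^{-1/2}$ decrease essentially no faster than a standard Brownian motion does.

\begin{proposition}\label{prop:cov}
For $\beta\ge2$ and $0\le t\le1/\beta$,
\[
\EE\sum_k\lambda_k(t)\exp\big(\beta(1-\lambda_k(t)^{-1/2})\big)\le d\exp\Big(\frac{\beta^2t}2+C\sqrt\beta\Big).
\]
\end{proposition}

Inequality \eqref{eq:count} follows by taking $\beta=(1-\lambda^{-1/2})/t$. If this number is less than $2$, then \eqref{eq:count} is trivial.

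\subsection{Cumulant estimates}
We use two external results.
\begin{enumerate}[(A)]
\item The KLS theorem \cite[Theorem 1.1]{BKL}, \cite{SZ}: every isotropic log-concave vector $Z$ satisfies $\Var f(Z)\le C\,\EE|\nabla f(Z)|^2$ for locally Lipschitz $f$.
\item Let $Z$ be isotropic with density $e^{-V}$ on a convex body, where $V$ is smooth and convex in a neighborhood of the body. Then there is a symmetric random matrix $\tau=\tau(Z)$, the Hessian of the moment map, such that
\[
\EE\tau=\Id,\qquad\EE[Z_iZ_jZ_k]=2\,\EE[\tau_{ij}Z_k],\qquad\EE\Tr(M\tau M\tau)\le2|M|^2
\]
for every symmetric $M$. The identities are in \cite[Sections 2 and 3]{CK}. The inequality is \cite[Theorem 2.5]{Le}.
\end{enumerate}

Define the \emph{slice norm} of a tensor as the largest Euclidean norm obtained by contracting any one of its slots with a unit vector. If two tensors are contracted along one index, the slice norm of the result is at most the product of their slice norms. For a symmetric $3$-tensor $h$ we write $h_k$ for the matrix $(h_{ijk})_{i,j}$.

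\begin{lemma}\label{lem:tensor}
Let $Z$ be a centered log-concave vector with covariance $0\prec\Sigma\preceq\Id$. Let $h$ and $h^{(4)}$ be its third and fourth cumulant tensors.
\begin{enumerate}[(i)]
\item The slice norms of $h$ and $h^{(4)}$ are at most $C$.
\item For every real matrix $M$, not necessarily symmetric, $\sum_k\Tr(h_kMh_kM)\le4|M|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Poincar\'e inequality (A) holds for $Z$, since $\Sigma\preceq\Id$. For a symmetric matrix $M$ it gives $\Var\langle MZ,Z\rangle\le C|M|^2$. For a symmetric $3$-tensor $R$, let $P(z):=R(z,z,z)-3\,\EE R(Z,Z,z)$. The partial derivatives of $P$ are centered quadratic forms, so (A) and the previous bound give $\Var P(Z)\le C|R|^2$. Now apply the Cauchy--Schwarz inequality to
\[
\langle h,e\otimes M\rangle=\Cov\big(\langle e,Z\rangle,\langle MZ,Z\rangle\big),\qquad
\langle h^{(4)},e\otimes R\rangle=\Cov\big(\langle e,Z\rangle,P(Z)\big).
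\]

(ii) First let $M\succeq0$ and let $Z$ be as in (B). We argue as in \cite{CK}, where $M=\Id$. Bessel's inequality for $M^{1/2}\tau M^{1/2}$ and the orthonormal system $1,Z_1,\dots,Z_d$ gives
\[
|M|^2+\frac14\sum_k|M^{1/2}h_kM^{1/2}|^2\le\EE\Tr(M\tau M\tau)\le2|M|^2 .
\]
This is the claim. It extends to every isotropic log-concave $Z$ by smoothing, truncating and renormalizing.

For general $\Sigma$, let $h^0$ be the tensor of $\Sigma^{-1/2}Z$ and let $M':=\Sigma^{1/2}M\Sigma^{1/2}$. The sum in question equals
\[
\langle h^0,(\Sigma\otimes M'\otimes M')h^0\rangle\le\langle h^0,(\Id\otimes M'\otimes M')h^0\rangle\le4|M'|^2\le4|M|^2 .
\]

Next let $M$ be symmetric or antisymmetric, with eigenvalues $\mu_i$. In a unitary eigenbasis, $\Tr(h_kMh_kM)=\sum_{i,j}|(h_k)_{ij}|^2\mu_i\mu_j$. This can only increase when $M$ is replaced by the real matrix $(M^*M)^{1/2}\succeq0$, which has the same norm. Finally, split a general $M$ into its symmetric and antisymmetric parts. The cross terms vanish on both sides.
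\end{proof}

\subsection{A differential inequality}
Fix $\beta\ge2$ and let $f(r):=e^{\beta(1-r)}$. Define the following functions of $(t,\theta)$:
\[
\hat A:=A+\beta^{-1}\Id,\qquad Y:=\hat A^{-1/2},\qquad h:=Y^{\otimes3}\nabla^3\Lambda,\qquad h^{(4)}:=Y^{\otimes4}\nabla^4\Lambda .
\]
The last two are cumulants of $Y(X-a)$ for $X\sim p_{t,\theta}$. This vector has covariance $YAY\preceq\Id$, so Lemma \ref{lem:tensor} applies. Evaluating at $(t,\theta_t)$, put
\[
N(t):=\EE\Tr f(Y),\qquad N^*(t):=\EE\Tr\big(\hat Af(Y)\big).
\]
The left-hand side of Proposition \ref{prop:cov} is at most $N^*(t)$.

Pointwise computations are made in an orthonormal eigenbasis of $Y$ at the given point, with eigenvalues $r_i$. In this basis $(\partial_kA)_{ij}=h_{ijk}/(r_ir_jr_k)$. For very short times a crude bound, in the spirit of \cite{Gu}, is enough.

\begin{lemma}\label{lem:short}
For $0\le t\le\beta^{-2}$ we have $N(t)+N^*(t)\le C\beta d$.
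\end{lemma}
\begin{proof}
The function $\phi(x):=(1+\beta\sqrt x)f(\sqrt x)$ is decreasing and satisfies $x\phi''\le\beta^2\phi/4$. The function $\chi(\lambda):=\lambda\phi(1/\lambda)$ is increasing. Write $\hat\lambda_i:=r_i^{-2}$, and let $\chi'[\cdot,\cdot]$ be the divided difference of $\chi'$. Then $\hat\lambda_i\hat\lambda_j\chi'[\hat\lambda_i,\hat\lambda_j]$ is the average of $x\phi''(x)$ between $1/\hat\lambda_i$ and $1/\hat\lambda_j$. By \eqref{eq:dA}, It\^o's formula and Lemma \ref{lem:tensor}(i), the drift of $\Tr\chi(\hat A)$ is at most
\[
\frac12\sum_{i,j,k}h_{ijk}^2\hat\lambda_i\hat\lambda_j\hat\lambda_k\,\chi'[\hat\lambda_i,\hat\lambda_j]
\le\frac{\beta^2}8\sum_{i,j,k}h_{ijk}^2\,\chi\big(\max\{\hat\lambda_i,\hat\lambda_j,\hat\lambda_k\}\big)\le C\beta^2\Tr\chi(\hat A).
\]
So $e^{-C\beta^2t}\Tr\chi(\hat A)$ is a nonnegative local supermartingale. It starts from $d\chi(1+1/\beta)\le C\beta d$. It remains to note that $\hat\lambda_if(r_i)\le\chi(\hat\lambda_i)$ and $f(r_i)\le1+\hat\lambda_if(r_i)$.
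\end{proof}

The next lemma is where the sharp constant is obtained.

\begin{lemma}\label{lem:ode}
For $\beta^{-2}\le t\le\beta^{-1}$,
\[
N'(t)\le\Big(\frac{\beta^2}2+\frac{C\beta}{\sqrt t}\Big)N(t)+C\beta\log\beta\,\sqrt{N(t)N^*(t)} .
\]
\end{lemma}
\begin{proof}
Fix $t$, and let $\|\cdot\|$ be the $L^2$ norm under the law of $\theta_t$. Set $u:=f(Y)^{1/2}$, so that $\|u\|^2=N$. Since $\beta^{-1}\Id\preceq\hat A\preceq(2/t)\Id$, we have
\begin{equation}\label{eq:range}
\sqrt{t/2}\le r_i\le\sqrt\beta .
\end{equation}
Let $\av_{ij}$ denote the average of a function over the interval between $r_i$ and $r_j$, or its value there if $r_i=r_j$. For smooth $\phi$, the divided-difference formula for the derivative of a matrix function gives
\begin{equation}\label{eq:DK}
\big(\partial_k\phi(Y)\big)_{ij}=-\tfrac12h_{ijk}\,\alpha_{ijk}\av_{ij}(\phi'),\qquad\alpha_{ijk}:=\frac{2r_ir_j}{(r_i+r_j)r_k}.
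\end{equation}

\emph{Step 1: The derivative of $h$.} Put $b_{inl}:=\frac{r_i}{r_i+r_n}h_{inl}$. By \eqref{eq:DK}, $(\partial_lY\,Y^{-1})_{in}=-b_{inl}/r_l$. Therefore
\[
c_{ijkl}:=r_l\,\partial_lh_{ijk}=h^{(4)}_{ijkl}-\sum_n\big(b_{inl}h_{njk}+b_{jnl}h_{ink}+b_{knl}h_{ijn}\big).
\]
We can write $b=\int_0^\infty(Ye^{-xY}\otimes e^{-xY}\otimes\Id)h\,dx$. Splitting the integral at $1/r_{\max}$ and $1/r_{\min}$ and using \eqref{eq:range}, we get
\[
\int_0^\infty|Ye^{-xY}|_{\op}\,dx\le2+\log\frac{r_{\max}}{r_{\min}}\le C\log\beta .
\]
So $b$, and hence $c$, has slice norm at most $C\log\beta$. Both $f(r)$ and $r^{-2}$ are decreasing, so $f(r_i)r_l^{-2}\le f(r_i)r_i^{-2}+f(r_l)r_l^{-2}$. It follows that
\begin{equation}\label{eq:dh}
\sum_{k,l}|(\partial_lh_k)u|^2=\sum_{i,j,k,l}f(r_i)r_l^{-2}c_{ijkl}^2\le C(\log\beta)^2\Tr\big(\hat Af(Y)\big).
\end{equation}
These formulas also show that $h$, $u$ and their first derivatives are bounded, uniformly in $\theta$ and in $t\in[\beta^{-2},\beta^{-1}]$. This justifies the integration by parts and the use of It\^o's formula below.

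\emph{Step 2: Integration by parts.} The vector $\theta_t$ has density $e^{-U}$, where $U=|\theta|^2/(2t)-\Lambda(t,\theta)$ up to a constant. In particular $\nabla^2U\preceq\Id/t$. Let $\delta\xi:=\sum_k(\xi_k\partial_kU-\partial_k\xi_k)$ be the adjoint of the gradient. We apply Bochner's identity to each entry of the matrices $\xi_k:=h_ku$:
\[
\|\delta\xi\|^2=\EE\sum_{k,l}\partial_k\partial_lU\,\langle\xi_k,\xi_l\rangle+\EE\sum_{k,l}\langle\partial_l\xi_k,\partial_k\xi_l\rangle .
\]
The first term is at most $CN/t$, by Lemma \ref{lem:tensor}(i).

In the second term, write $\partial_l\xi_k=h_k\partial_lu+(\partial_lh_k)u$. For each column $i$ of $u$ define the matrix $M^i$ by $M^i_{nl}:=\partial_lu_{ni}$. By the full symmetry of $h$ and Lemma \ref{lem:tensor}(ii),
\[
\sum_{k,l}\langle h_k\partial_lu,h_l\partial_ku\rangle
=\sum_{i,j}\sum_{k,n,l,n'}h_{jkn}M^i_{nl}\,h_{jln'}M^i_{n'k}
=\sum_{i,j}\Tr(h_jM^ih_jM^i)\le4|\nabla u|^2 .
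\]
The remaining terms are controlled by \eqref{eq:dh} and the bound $\sum_{k,l}|h_k\partial_lu|^2\le C|\nabla u|^2$. Altogether,
\[
\|\delta\xi\|^2\le\frac{CN}t+4\|\nabla u\|^2+C\log\beta\,\sqrt{N^*}\,\|\nabla u\|+C(\log\beta)^2N^* .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
\EE\sum_k\langle h_ku,\partial_ku\rangle=\EE\langle\delta\xi,u\rangle
\le\sqrt N\Big(2\|\nabla u\|+C\sqrt{N/t}+C\log\beta\,\sqrt{N^*}\Big).
\end{equation}

\emph{Step 3: Two scalar inequalities.} Let $\epsilon:=1/(\beta\sqrt t)\le1$. Fix $i,j,k$, and write $\alpha:=\alpha_{ijk}$, $\bar f:=\av_{ij}(f)$ and $\rho:=\min\{r_i,r_j,r_k\}$. We claim that
\begin{equation}\label{eq:scalar}
\frac{2\av_{ij}(r^3f)}{(r_i+r_j)r_k^2}\le\alpha\bar f+C\epsilon f(\rho),\qquad\alpha^2\bar f\le\alpha\bar f+C\epsilon f(\rho).
\end{equation}
By \eqref{eq:range}, $1/(\beta\rho)\le2\epsilon$. So for $r=\rho+y/\beta$ with $y\ge0$,
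\begin{equation}\label{eq:power}
\big((r/\rho)^3-1\big)f(r)\le\big((1+2\epsilon y)^3-1\big)e^{-y}f(\rho)\le C\epsilon f(\rho).
\end{equation}
The left-hand side of the first inequality in \eqref{eq:scalar} is at most $(\rho/r_k)\av_{ij}((r/\rho)^3f)$. Since $\rho/r_k\le\min\{1,\alpha\}$, that inequality follows from \eqref{eq:power}.

For the second inequality, assume $r_i\le r_j$ and let $\eta:=\alpha r_k$ be the harmonic mean of $r_i$ and $r_j$. Then $\alpha^2-\alpha\le(\eta/\rho)^2-1$. Since $\eta\le\min\{2r_i,r_j\}$, we also have $\eta^2-r_i^2\le3r_i(r_j-r_i)$. Moreover $\bar f\le f(r_i)$ and $(r_j-r_i)\bar f\le f(r_i)/\beta$. Hence, using \eqref{eq:power} once more,
\[
(\alpha^2-\alpha)\bar f\le\Big(\frac{3r_i}{\beta\rho^2}+\frac{r_i^2}{\rho^2}-1\Big)f(r_i)\le C\epsilon f(\rho).
\]

\emph{Step 4: Conclusion.} Let $Q:=\EE\sum_{i,j,k}h_{ijk}^2\alpha_{ijk}\av_{ij}(f)$. We compare both sides of \eqref{eq:key}, and also $N'$, with $Q$. The errors in \eqref{eq:scalar} are summed using $\sum_{i,j,k}h_{ijk}^2f(\rho)\le C\Tr f(Y)$, which holds by Lemma \ref{lem:tensor}(i).

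By \eqref{eq:DK} with $\phi=f$,
\[
\EE\sum_k\langle h_ku,\partial_ku\rangle=\frac12\EE\sum_k\Tr\big(h_k\,\partial_kf(Y)\big)=\frac\beta4Q .
\]
By \eqref{eq:DK} with $\phi=\sqrt f$, Jensen's inequality and \eqref{eq:scalar},
\[
\|\nabla u\|^2\le\frac{\beta^2}{16}\EE\sum_{i,j,k}h_{ijk}^2\alpha_{ijk}^2\av_{ij}(f)\le\frac{\beta^2}{16}(Q+C\epsilon N).
\]
So \eqref{eq:key} becomes
\[
Q\le2\sqrt{N(Q+C\epsilon N)}+C\epsilon N+C\frac{\log\beta}\beta\sqrt{NN^*}.
\]
Since $2\sqrt{xy}\le2x+y/2$, we obtain
\begin{equation}\label{eq:Q}
Q\le(4+C\epsilon)N+C\frac{\log\beta}\beta\sqrt{NN^*}.
\end{equation}

The gradient of $\Tr f(Y)$ as a function of $A$ is $\phi(Y)$, where $\phi(r):=\frac\beta2r^3f(r)$. This function satisfies $\phi\ge0$ and $-\phi'\le\frac{\beta^2}2r^3f$. Apply It\^o's formula to \eqref{eq:dA} and drop the term $-\Tr(A^2\phi(Y))\le0$. By \eqref{eq:DK} and \eqref{eq:scalar},
\[
N'\le\frac12\EE\sum_k\Tr\big(\partial_kA\,\partial_k\phi(Y)\big)
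\le\frac{\beta^2}8\EE\sum_{i,j,k}h_{ijk}^2\frac{2\av_{ij}(r^3f)}{(r_i+r_j)r_k^2}\le\frac{\beta^2}8(Q+C\epsilon N).
\]
Inserting \eqref{eq:Q} and $\beta^2\epsilon=\beta/\sqrt t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
For $t\le\beta^{-2}$ the claim follows from Lemma \ref{lem:short}. For $\beta^{-2}\le t\le\beta^{-1}$ we have $N^*\le2N/t\le2\beta^2N$, so it suffices to bound $N$. We first do so with a logarithmic loss, and then remove the loss.

Lemma \ref{lem:ode} and $N^*\le2N/t$ give
\begin{equation}\label{eq:first}
N'\le\Big(\frac{\beta^2}2+\frac{C\beta\log\beta}{\sqrt t}\Big)N .
\end{equation}
Together with Lemma \ref{lem:short}, this yields $N(1/\beta)\le d\exp(\beta/2+C\sqrt\beta\log\beta)$. Using this with $\beta=1/t$, we get from Markov's inequality
\begin{equation}\label{eq:large}
\EE\,\#\{k:\lambda_k(t)\ge t^{-2/3}\}\le d\exp\Big(-\frac1{2t}+Ct^{-2/3}\Big),\qquad0<t\le\tfrac12 .
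\end{equation}

Return to a fixed $\beta$. Let $t_1:=(1-\beta^{-1/7})/\beta$ and $\tilde N(t):=N(t)+de^{\beta^2t/2}$. For $\beta^{-2}\le t\le t_1$ we have $1-\beta t\ge t^{1/7}$, and so
\[
\beta-\frac1{2t}=\frac{\beta^2t}2-\frac{(1-\beta t)^2}{2t}\le\frac{\beta^2t}2-\frac12t^{-5/7}.
\]
Split the eigenvalues according to whether $\lambda_k(t)\ge t^{-2/3}$. Using $f\le e^\beta$, \eqref{eq:large} and $\frac57>\frac23$, we get
\[
N^*\le2t^{-2/3}N+\frac{2d}t\exp\Big(\beta-\frac1{2t}+Ct^{-2/3}\Big)\le Ct^{-2/3}\tilde N .
\]
Also $\log\beta\le Ct^{-1/6}$. So in this range Lemma \ref{lem:ode} gives $\tilde N'\le(\beta^2/2+C\beta/\sqrt t)\tilde N$.

For $t\ge t_1$ we use \eqref{eq:first}, which holds for $\tilde N$ as well. The two error terms integrate to at most
\[
C\int_0^{1/\beta}\frac\beta{\sqrt t}\,dt+C\int_{t_1}^{1/\beta}\frac{\beta\log\beta}{\sqrt t}\,dt\le C\sqrt\beta\,\big(1+\beta^{-1/7}\log\beta\big)\le C\sqrt\beta .
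\]
Since $\tilde N(\beta^{-2})\le C\beta d$, we conclude that $\tilde N(t)\le d\exp(\beta^2t/2+C\sqrt\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lc}(i)}
Let $\ell_k(T):=(g_k(T)+T)/T^2$. Since $g_k'=1+2\lambda_kg_k$,
\[
\ell_k'(T)=\frac{2g_k(T)}{T^2}\Big(\lambda_k(T)-\frac1T\Big)\le0 .
\]
Thus $g_k(T)/T^2\le\ell_k(1)\le\ell_k(t_0)$ whenever $0<t_0\le1\le T$. We estimate the tails of $\ell_k(1)$.

Let $\beta\ge4$, $\epsilon:=\beta^{-1/2}$ and $t_0:=(1-\epsilon)/\beta$. If $t\le t_0$ and $\lambda>4/(1-\beta t)^2$, then $\beta(1-\lambda^{-1/2})>\beta/2+\beta^2t/2$. Hence
\[
\lambda_k(t)\le\frac4{(1-\beta t)^2}+e^{-\beta/2-\beta^2t/2}\lambda_k(t)\exp\big(\beta(1-\lambda_k(t)^{-1/2})\big),\qquad t\le t_0 .
\]
The integral of the first term over $[0,t_0]$ is at most $4/(\beta\epsilon)=4\epsilon$. Let $R_k$ be the integral of the second. By Proposition \ref{prop:cov} and Markov's inequality,
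\[
\sum_k\PP[R_k>\epsilon]\le de^{-\beta/2+C\sqrt\beta}.
\]
If $R_k\le\epsilon$, then $g_k(t_0)\le t_0e^{10\epsilon}$, and therefore
\[
\ell_k(1)\le\frac{1+e^{10\epsilon}}{t_0}\le\big(\sqrt{2\beta}+C\big)^2 .
\]
Put $y=\sqrt{2\beta}+C$. We obtain a universal $C_1\ge1$ such that
\[
\sum_k\PP\big[\ell_k(1)>y^2\big]\le de^{-y^2/4+C_1y}\qquad\text{for all }y\ge0,
\]
where small $y$ are covered because the bound is trivial for $y\le4C_1$.

Let $C_0\ge4C_1$ and $\psi(y):=\exp(\frac14(\sqrt y-C_0)_+^2)$. This function is convex and nondecreasing, and
\[
\sum_k\EE\big[\psi(\ell_k(1))-1\big]=\int_0^\infty\frac x2e^{x^2/4}\sum_k\PP\big[\ell_k(1)>(x+C_0)^2\big]dx\le d\int_0^\infty\frac x2e^{-C_1x}dx\le d .
\]
In particular $\ell_1(1)$ is integrable. So Lemma \ref{lem:upper} applies and gives \eqref{eq:main}.

Finally, let $\Xi:=\frac14(s_1-C_0)_+^2$. By \eqref{eq:main}, $\PP[\Xi>\log(2d)+y]\le e^{-y}$. Hence $(\EE\,\Xi^m)^{1/m}\le\log(2d)+m$, and the moment bound follows from $s_1\le C_0+2\sqrt\Xi$. \qed

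\section{The exponential measure}\label{sec:exp}
We prove Theorem \ref{thm:lc}(ii). Consider first $p=e^{-x}1_{x>0}$ on $\R$; centering it does not change $\D X_1$. The derivative becomes large when the Brownian motion quickly pushes the tilt past $1$, where the Laplace transform of $p$ blows up.

\begin{lemma}\label{lem:exp}
Let $x\ge2$ and $T:=2/x^2$. Then
\[
\PP\Big[\EE\big[|\D X_1|^2\,\big|\,\mathcal F_{2T}\big]\ge x^2-Cx\Big]\ge e^{-x^2/4-Cx}.
\]
\end{lemma}
\begin{proof}
The measure $p_{t,\theta}$ is the Gaussian with mean $(\theta-1)/t$ and variance $1/t$, conditioned to be positive. A Gaussian with mean $z\in\R$ and variance $1$, conditioned to be positive, has variance at least $1-Ce^{-z}$. Also $\theta_t\ge B_t$, because $a\ge0$. Therefore
\begin{equation}\label{eq:trunc}
1-tA_t\le C\exp\big(-(B_t-1)/\sqrt t\big).
\end{equation}

Let $\epsilon:=\sqrt T$, and define the path
\[
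\eta(t):=\frac tT\quad\text{on }[0,T],\qquad\eta(t):=1+3\epsilon\log\Big(1+\frac{t-T}{\epsilon^3}\Big)\quad\text{on }[T,2T].
\]
It satisfies $\int_0^{2T}\dot\eta^2\le1/T+9/\epsilon$. Let $\mathcal E:=\{\sup_{[0,2T]}|B-\eta|\le\epsilon\}$. The Cameron--Martin formula and the symmetry of $B$ give
\[
\PP[\mathcal E]\ge e^{-\frac1{2T}-\frac9{2\epsilon}}\,\PP\Big[\sup_{[0,2T]}|B|\le\sqrt T\Big]\ge e^{-x^2/4-Cx},
\]
since the last probability does not depend on $T$.

On $\mathcal E$, \eqref{eq:trunc} gives $1-tA_t\le C(1+(t-T)/\epsilon^3)^{-2}$ for $t\in[T,2T]$. Hence $\int_T^{2T}(1/t-A_t)\,dt\le C\epsilon$ and $2TA_{2T}\ge1-C\epsilon$. Using $A_t\ge0$ for $t\le T$, we get
\[
G_{2T}\ge e^{-C\epsilon}\int_0^{2T}\Big(\frac{2T}{\max\{s,T\}}\Big)^2ds=6Te^{-C\epsilon}.
\]
So on $\mathcal E$ we have $A_{2T}^2G_{2T}+A_{2T}\ge(1-C\epsilon)\,2/T\ge x^2-Cx$. Now apply Lemma \ref{lem:lower}.
\end{proof}

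\begin{proof}[Proof of Theorem \ref{thm:lc}(ii)]
For the product measure, $|\D X_1|_{\op}=\max_i|\D X_1^i|$, and the coordinates $X_1^i$ are independent copies of the one-dimensional map.

Let $x:=2\sqrt{\log d}-C'$, with $C'$ a large universal constant. For large $d$, the event in Lemma \ref{lem:exp} has probability at least $(\log d)/d$. So with probability at least $1-1/d$ it occurs for some coordinate. By Jensen's inequality,
\[
\EE|\D X_1|_{\op}^2\ge\EE\max_i\EE\big[|\D X_1^i|^2\,\big|\,\mathcal F_{2T}\big]\ge\Big(1-\frac1d\Big)(x^2-Cx).
\]
This gives the bound $2\sqrt{\log d}-C_0$ for $m=1$, and hence for all $m$. For bounded $d$ it holds after increasing $C_0$.

For the other bound, apply Lemma \ref{lem:exp} to one coordinate with $x:=C''\sqrt m$, where $C''$ is large enough that $x^2-Cx\ge m$. By Jensen's inequality, $\EE|\D X_1|_{\op}^{2m}\ge m^me^{-Cm}$.
\end{proof}

\begin{thebibliography}{99}
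\bibitem{AC} B. Andrews and J. Clutterbuck, Proof of the fundamental gap conjecture, \emph{J. Amer. Math. Soc.} 24 (2011), 899--916.
\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.
\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{BP} G. Brigati and F. Pedrotti, Heat flow, log-concavity, and Lipschitz transport maps, arXiv:2404.15205.
\bibitem{Ca} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} 214 (2000), 547--563.
\bibitem{CCE} L.-P. Chaintron, G. Conforti and K. Eichinger, Propagation of weak log-concavity along generalised heat flows via Hamilton--Jacobi equations, arXiv:2508.07931.
\bibitem{CK} Y. Chen and B. Klartag, Digesting the proof of the sharp thin-shell inequality, arXiv:2607.23307.
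\bibitem{El} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.
\bibitem{FMS} M. Fathi, D. Mikulincer and Y. Shenfeld, Transportation onto log-Lipschitz perturbations, arXiv:2305.03786.
\bibitem{Gu} Q. Guan, A note on Bourgain's slicing problem, arXiv:2412.09075.
\bibitem{Gw} M. Gw\'o\'zd\'z, Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets, arXiv:2608.15906.
\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13 (1995), 541--559.
\bibitem{KL} B. Klartag and J. Lehec, Thin-shell bounds via parallel coupling, arXiv:2507.15495.
\bibitem{Le} B. Letwin, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.
\bibitem{MS} D. Mikulincer and Y. Shenfeld, The Brownian transport map, arXiv:2111.11521, version 4.
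\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.
\bibitem{SZ} Z. Song and X. Zhang, An $O(1)$ bound for the KLS constant, preprint, 2026.
\end{thebibliography}

\end{document}
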